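\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A (the compactification theorem)}
\newtheorem*{thmB}{Theorem B (cocompactness on the domain of discontinuity)}
\newtheorem*{thmC}{Theorem C (the dichotomy)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Cu}{\mathcal C}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
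\DeclareMathOperator{\Mod}{Mod}

\title{Divisible Domains in the Thurston Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kleinian group may act cocompactly on its domain of discontinuity and still fail to be convex cocompact, because its quotient manifold can have an end that the domain does not see. We prove that no such end exists for a subgroup of the mapping class group of a surface of complexity at least two.

Let a subgroup $G$ act properly discontinuously and cocompactly on any nonempty open subset $\Omega$ of the sphere of projective measured laminations. Then $G$ acts properly discontinuously and cocompactly on the union of $\Omega$ with Teichm\"uller space. Moreover $\Omega$ is connected and dense, and $G$ is finitely generated and quasi-isometrically embedded in Teichm\"uller space.

For the McCarthy--Papadopoulos domain this gives the converse left open by Kent and Leininger: a subgroup is convex cocompact exactly when that domain is nonempty and has compact quotient. For an arbitrary $\Omega$ it gives a sharp dichotomy. Either $G$ is convex cocompact and $\Omega$ is the McCarthy--Papadopoulos domain, or $G$ contains a partial pseudo-Anosov element.
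\end{abstract}

%==========================================================
\section*{Introduction}
%==========================================================

A convex cocompact Kleinian group acts cocompactly on its domain of discontinuity in the Riemann sphere. The converse is false. The totally degenerate surface groups of Bers~\cite{Bers} have a simply connected domain with compact quotient, and they are not geometrically finite~\cite{Greenberg}. The domain compactifies one end of the quotient manifold and leaves the other untouched.

We study the same question for mapping class groups. Throughout, $S$ is a connected oriented surface of finite type whose complexity
\[
\xi(S)=3\,\mathrm{genus}(S)-3+\#\{\text{punctures}\}
\]
is at least $2$. The group $\Mod(S)$ acts on Teichm\"uller space $\T$ and on Thurston's compactification $\Tb=\T\cup\PML$. Following Farb and Mosher~\cite{FM}, a finitely generated subgroup is \emph{convex cocompact} if its orbits in $\T$ are quasiconvex.

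Extending work of Masur~\cite{Masur}, McCarthy and Papadopoulos~\cite{MP} attached to every subgroup $G$ a limit set $\Lambda_G\subset\PML$. They proved that $G$ acts properly discontinuously on the open set
\[
\Delta_G=\{[\mu]\in\PML:\ i(\mu,\lambda)>0\ \text{for every }[\lambda]\in\Lambda_G\}.
\]
Kent and Leininger~\cite{KL} showed that a finitely generated $G$ is convex cocompact if and only if $(\T\cup\Delta_G)/G$ is compact. Assuming only that $\Delta_G/G$ is nonempty and compact, they proved that the limit laminations are uniquely ergodic, that the weak hull lies in a thick part of $\T$, and that $G$ is virtually purely pseudo-Anosov. Apart from the terminology, these last two properties also hold for a totally degenerate Kleinian group of bounded geometry. Their results thus left open whether such a $G$ must be convex cocompact.

The set $\Delta_G$ is only one of the possible domains, and we shall allow all of them. We say that $G$ \emph{divides} a set $\Omega\subset\PML$ if $\Omega$ is nonempty, open and $G$-invariant, and the action of $G$ on $\Omega$ is properly discontinuous and cocompact.

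\medskip
Two cyclic groups show what to expect. If $f$ is pseudo-Anosov, with fixed points $[\lambda^\pm]$, then $\langle f\rangle$ divides $\PML\setminus\{[\lambda^+],[\lambda^-]\}$. This group is convex cocompact.

Now let $f$ preserve a nonseparating curve $\alpha$ and be pseudo-Anosov on its complement, with laminations $\lambda^\pm$. The point $[\lambda^+]$ is again attracting, and its basin is the complement of the closed segment $I$ joining $[\lambda^-]$ to $[\alpha]$ (see~\cite[Appendix]{Ivanov}). Hence $\langle f\rangle$ divides
\[
\Omega=\PML\setminus\bigl(I\cup\{[\lambda^+]\}\bigr).
\]
This group is not convex cocompact. Its domain contains the points $[\alpha+t\lambda^+]$ with $t>0$, although they have zero intersection with $\lambda^+$. We call a mapping class a \emph{partial pseudo-Anosov} if one of its powers preserves a proper essential subsurface and is pseudo-Anosov there. Kent and Leininger~\cite{KLfake} carried out Schottky's construction in $\PML$ and obtained non-abelian free groups which divide a domain and are not convex cocompact.

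\medskip
In both cyclic examples the domain compactifies the whole quotient of Teichm\"uller space. Our main result is that this always happens.

\begin{thmA}
Let $G<\Mod(S)$ divide $\Omega\subset\PML$. Then:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $G$ acts properly discontinuously and cocompactly on $\T\cup\Omega$.
\item $\Omega$ is connected and dense in $\PML$.
\item $G$ is finitely generated, and every orbit map $G\to\T$ is a quasi-isometric embedding with a coarsely Lipschitz coarse left inverse. In particular $G$ is undistorted in $\Mod(S)$ and contains no nontrivial multitwist.
\end{enumerate}
\end{thmA}

Nothing is assumed about the elements of $G$ or about the position of $\Omega$ relative to the limit set. The case $\Omega=\Delta_G$ settles the question above.

\begin{thmB}
A subgroup $G<\Mod(S)$ is convex cocompact if and only if $\Delta_G$ is nonempty and $\Delta_G/G$ is compact.
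\end{thmB}

For other domains, the second cyclic example displays the only obstruction.

\begin{thmC}
Let $G<\Mod(S)$ divide $\Omega\subset\PML$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $G$ is convex cocompact and $\Omega=\Delta_G$.
\item $G$ contains a partial pseudo-Anosov.
\end{enumerate}
In particular, a purely pseudo-Anosov subgroup is convex cocompact if and only if it divides some open subset of $\PML$.
\end{thmC}

The table compares these statements with the closest earlier results.

\begin{center}\small
\begin{tabular}{@{}p{.21\linewidth}p{.40\linewidth}p{.32\linewidth}@{}}
\toprule
Work & What is proved there & What is added here\\\midrule
Kent--Leininger \cite{KL,KLsurvey} & Convex cocompactness is equivalent to compactness of $(\T\cup\Delta_G)/G$. A nonempty compact $\Delta_G/G$ forces a thick weak hull. & A nonempty compact $\Delta_G/G$ already forces convex cocompactness.\\[3pt]
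Kent--Leininger \cite{KLfake} & Some free groups divide a domain and are not convex cocompact. & Theorems A and C apply to every group that divides a domain.\\[3pt]
Bestvina--Bromberg--Kent--Leininger \cite{BBKL} & Finitely generated, undistorted, purely pseudo-Anosov groups are convex cocompact. & Finite generation and undistortion follow from the action on the sphere.\\\bottomrule
\end{tabular}
\end{center}

\noindent Mosher's survey~\cite[\S6]{Mosher} lists cocompactness on $\Delta_G$ alongside the other conditions and refers to~\cite{KL}. The characterisation proved in~\cite{KL} assumes cocompactness on all of $\T\cup\Delta_G$.

\paragraph{The proof.}
There are two steps. The first extends proper discontinuity from $\Omega$ to $\T\cup\Omega$. For $\Omega=\Delta_G$ this is done in~\cite{KL} using positive intersection with the limit set, which is not available in the second example above. We test properness with moving sources instead. Given surfaces $X_k$ such that $X_k$ and $g_kX_k$ both approach $\Omega$, we replace $X_k$ by a single measured lamination that resembles it both before and after applying $g_k$ (Sections~\ref{sec:comparable}--\ref{sec:moving}).

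The second step excludes a hidden end. The frontier of a suitable invariant neighbourhood of $\Omega$ lies in a thick part of $\T$. The thin part is connected and passes within bounded distance of every point, so there is no room for an end beyond that frontier (Section~\ref{sec:thin}). Connectivity of the curve graph was already used in~\cite{KL}, to show that the limit laminations fill. Section~\ref{sec:consequences} completes the proofs of the three theorems.

%==========================================================
\section{The setting}\label{sec:setting}
%==========================================================

We regard hyperbolic structures and measured laminations as functions on the same set, so that they can be compared pointwise.

\paragraph{Functions on curves.}
Let $\Cu$ be the set of isotopy classes of essential, nonperipheral simple closed curves on $S$. We call its elements \emph{curves}. Since $\xi(S)\ge2$, the curve graph, in which disjoint curves are adjacent, is connected.

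A point $X\in\T$, viewed as a complete hyperbolic structure of finite area, has a length function $\ell_X:\Cu\to(0,\infty)$. Let $\ML$ be the space of compactly supported measured laminations, including $0$. We identify $\mu\in\ML$ with the function $\mu(\delta)=i(\mu,\delta)$. A mapping class acts on functions by $(gf)(\delta)=f(g^{-1}\delta)$. Inequalities and limits of functions are understood pointwise on $\Cu$.

Fix a finite filling family $\Cu_0\subset\Cu$ and put $\|f\|=\sum_{\delta\in\Cu_0}f(\delta)$. This number is positive when $f$ is a length function or a nonzero lamination.

We use the following four facts. General references for the first two are~\cite{FLP,Primer} and~\cite[\S2]{KL}.

\begin{description}[leftmargin=2em]
\item[(F1) Thurston's compactification.]
The set $\Tb=\T\cup\PML$ of projective classes is a closed ball with interior $\T$. Convergence in $\Tb$ is convergence of the normalised functions $f/\|f\|$. The set $\{\mu\in\ML:\|\mu\|\le1\}$ is compact, and rational multiples of curves are dense in $\ML$.

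The functions $\ell_X$ and $i(\mu,\cdot)$ extend continuously and homogeneously to $\ML$, so an inequality between them on $\Cu$ holds on all of $\ML$. For $\mu\ne0$ we have $\ell_X(\mu)>0$ and $i(\mu,\mu)=0$. If $i(\mu,\nu)=0$, then $\mu+\nu\in\ML$. If $\tau_\alpha$ is the Dehn twist about $\alpha$, then $\tau_\alpha^nX\to[\alpha]$ for every $X\in\T$.

\item[(F2) The Teichm\"uller metric.]
The space $(\T,d)$ is proper and geodesic, and $\Mod(S)$ acts on it isometrically and properly discontinuously. Wolpert's inequality~\cite{Wolpert} states that $\ell_Y\le e^{2d(X,Y)}\ell_X$. By Mumford's criterion~\cite{Mumford}, $\Mod(S)$ acts cocompactly on $\{X:\ell_X\ge\varepsilon\}$ for every $\varepsilon>0$.

\item[(F3) Horocyclic foliations.]
For every $X\in\T$ and $\delta\in\Cu$ there is $\mu\in\ML$ with
\[
\mu\le\ell_X,\qquad \mu(\delta)=\ell_X(\delta).
\]
Indeed, complete the geodesic $\delta$ to a maximal geodesic lamination and take Thurston's horocyclic foliation, discarding its closed leaves around the cusps~\cite{Thurston,PT}. The transverse measure of a path is at most its length, with equality along leaves of the lamination. The curve $\delta$ is a closed transversal to the foliation, so it has least measure in its homotopy class.

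\item[(F4) Ergodic components.]
A nonzero $\mu\in\ML$ is a sum $\mu_1+\dots+\mu_r$ of projectively distinct ergodic measured laminations, where $r\le r_0$ for a constant $r_0=r_0(S)$. Walsh~\cite[\S6]{Walsh} proved that, for $\nu\in\ML$,
\[
\inf\{C\ge0:\ \nu\le C\mu\}=
\begin{cases}
\max_j a_j,&\text{if }\nu=\sum_j a_j\mu_j\text{ with }a_j\ge0,\\
\infty,&\text{if $\nu$ is not of this form.}
\end{cases}
\]
\end{description}

\paragraph{The test for properness.}
Let $E$ be a $G$-invariant open subset of $\Tb$ or of $\PML$. The action on $E$ fails to be properly discontinuous if and only if there are pairwise distinct $g_k\in G$ and points $x_k\in E$ with
\begin{equation}\label{eq:related}
x_k\to x\in E,\qquad g_kx_k\to y\in E.
\end{equation}
This is the criterion by dynamically related points; see Frances~\cite{Frances} and~\cite[Theorem~2.1(i)]{CLSS}. We refer to the points $x_k$ as moving sources.

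%==========================================================
\section{Comparable points}\label{sec:comparable}
%==========================================================

A lamination can imitate a length function only up to bounded factors. In this section we show that a divisible domain is insensitive to such factors, and that they can be controlled by a bounded number of curves.

\begin{definition}
Let $C\ge1$. Two points of $\Tb$ are \emph{$C$-comparable} if they have representatives $f,f'$ with $f\le f'\le Cf$. They are \emph{comparable} if this holds for some $C$. For $K\subset\Tb$, let $K^C$ be the set of points that are $C$-comparable to a point of $K$.
\end{definition}

For fixed $C$ this relation is symmetric and $\Mod(S)$-invariant. It is also closed. Indeed, if $\|f\|=\|f'\|=1$ and $f\le tf'\le Cf$, then $t\in[1,C]$, so the inequalities pass to subsequential limits. Therefore, when $K$ is compact, each $K^C$ is compact and $\bigcap_{C>1}K^C=K$. By (F2), points of $\T$ at distance at most $1$ are $e^4$-comparable.

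\begin{lemma}[Saturation]\label{lem:saturation}
A point of $\T$ is never comparable to a point of $\PML$. If $G$ divides $\Omega$, then every point comparable to a point of $\Omega$ lies in $\Omega$.
\end{lemma}

\begin{proof}
An inequality $\ell_X\le C\mu$ with $\mu\ne0$, evaluated at $\mu$, would give $\ell_X(\mu)\le0$. This proves the first assertion.

Choose a compact $K\subset\Omega$ with $GK=\Omega$. The compact sets $K^C$ lie in $\PML$ and decrease to $K$ as $C\downarrow1$. Hence $K^{C_0}\subset\Omega$ for some $C_0>1$. By invariance,
\begin{equation}\label{eq:small}
\Omega^{C_0}=\Omega .
\end{equation}

Now let $[\mu]\in\Omega$ and $\mu\le\nu\le C\mu$. Evaluating at $\mu$ gives $i(\nu,\mu)=0$. Thus $\mu_t=(1-t)\mu+t\nu$ lies in $\ML$ for $0\le t\le1$. For $s\le t$ we have
\[
\mu_s\le\mu_t\le\bigl(1+(t-s)C\bigr)\mu_s .
\]
Divide $[0,1]$ into intervals of length at most $(C_0-1)/C$ and apply~\eqref{eq:small} once for each interval. This gives $[\nu]\in\Omega$.
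\end{proof}

\begin{lemma}[Test curves]\label{lem:test}
Let $0\ne\mu\in\ML$ and $0<c<1$. There is a nonempty set $D(\mu,c)$ of at most $r_0$ curves with the following property. If $\mu'\in\ML$ satisfies
\[
\mu'\le2\mu,\qquad \mu'(\delta)\ge c\,\mu(\delta)\quad\text{for all }\delta\in D(\mu,c),
\]
then $\mu'\ne0$ and $[\mu']$ is comparable to $[\mu]$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_1+\dots+\mu_r$ as in (F4). That statement, applied to $\nu=\mu_j$, provides a curve $\delta_j$ with $\mu_j(\delta_j)>(1-c/2)\mu(\delta_j)$. Put $D(\mu,c)=\{\delta_1,\dots,\delta_r\}$.

If $\mu'\le2\mu$, then (F4) gives $\mu'=\sum_ja_j\mu_j$ with $0\le a_j\le2$. If some $a_j$ were zero, we would have
\[
\mu'(\delta_j)\le2(\mu-\mu_j)(\delta_j)<c\,\mu(\delta_j),
\]
contrary to the hypothesis. So all $a_j$ are positive, and $(\min_ja_j)\mu\le\mu'\le2\mu$.
\end{proof}

The curves depend on $c$, but the bound on their number does not. This will allow us to choose $c$ before choosing the curves.

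%==========================================================
\section{Replacing a surface by a lamination}\label{sec:replace}
%==========================================================

Fact (F3) gives a lamination below $\ell_X$ that is large on one prescribed curve. We need one that is large on several. Laminations that cross cannot be added, but smoothing their crossings is a good enough substitute. The next lemma is the triangle inequality for Luo's product of curve systems~\cite{Luo}, extended by continuity. We include the argument.

\begin{lemma}[Smoothing]\label{lem:smoothing}
For all $\mu,\nu\in\ML$ there is $\kappa\in\ML$ with
\[
|\mu-\nu|\le\kappa\le\mu+\nu .
\]
In particular $|\kappa-\mu|\le\nu$.
\end{lemma}

\begin{proof}
The assertion is homogeneous. It passes to limits of pairs $(\mu,\nu)$, because $\|\kappa\|\le\|\mu\|+\|\nu\|$. By (F1) we may therefore assume that $\mu$ is a multicurve $A$ made of $m$ parallel copies of a curve $a$, and $\nu$ is a multicurve $B$ made of $n$ parallel copies of a curve $b$. If $i(a,b)=0$, take $\kappa=\mu+\nu$.

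Otherwise put $A$ and $B$ in minimal position. Smooth every crossing so that a path arriving along $A$ turns left onto $B$, and call the result $P$. In an annulus around $a$ containing $A$, this operation reconnects the $n\,i(a,b)$ strands of $B$ with a shift of $m$ places. So $P$ is a fractional twist of $B$ about $a$.

Outside the annulus, $P$ and $B$ consist of the same essential arcs. Hence $P$ has no inessential or peripheral component, and once its arcs in the annulus are straightened it is in minimal position with $a$. The opposite fractional twist recovers $B$. That is, $B$ is obtained from $A\cup P$ by smoothing all crossings in one sense. Exchanging the roles of $a$ and $b$ shows that $A$ is obtained in the same way from $B\cup P$.

Minimal position is unique up to isotopy, so each of these smoothings depends only on the isotopy classes of the two multicurves involved. Given a curve $\delta$, we may thus compute it with representatives that are also in minimal position with $\delta$. Smoothing away from $\delta$ does not change the number of crossings with $\delta$. Consequently each of the three numbers $i(A,\delta)$, $i(B,\delta)$, $i(P,\delta)$ is at most the sum of the other two. Take $\kappa=P$.
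\end{proof}

\begin{proposition}[The replacement]\label{prop:replace}
Let $X\in\T$, $\omega\in\ML$, $0<\varepsilon\le1$ and $\delta_1,\dots,\delta_N\in\Cu$. There is $\kappa\in\ML$ with
\[
|\kappa-\omega|\le\varepsilon\,\ell_X,\qquad
\kappa(\delta_j)\ge\frac{\varepsilon}{6\cdot4^{N}}\,\ell_X(\delta_j)\quad(1\le j\le N).
\]
\end{proposition}

\begin{proof}
By (F3), choose $\eta_j\in\ML$ with $\eta_j\le\ell_X$ and $\eta_j(\delta_j)=\ell_X(\delta_j)$. Put $\varepsilon_j=4^{-j}\varepsilon$ and $\kappa_0=\omega$. We construct $\kappa_1,\dots,\kappa_N\in\ML$ such that
\begin{equation}\label{eq:step}
|\kappa_j-\kappa_{j-1}|\le\varepsilon_j\,\ell_X,\qquad
\kappa_j(\delta_j)\ge\tfrac12\varepsilon_j\,\ell_X(\delta_j).
\end{equation}
If $\kappa_{j-1}(\delta_j)\ge\frac12\varepsilon_j\ell_X(\delta_j)$, put $\kappa_j=\kappa_{j-1}$. Otherwise obtain $\kappa_j$ by applying Lemma~\ref{lem:smoothing} to $\kappa_{j-1}$ and $\varepsilon_j\eta_j$. Then $|\kappa_j-\kappa_{j-1}|\le\varepsilon_j\eta_j\le\varepsilon_j\ell_X$, and
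\[
\kappa_j(\delta_j)\ge\varepsilon_j\eta_j(\delta_j)-\kappa_{j-1}(\delta_j)\ge\tfrac12\varepsilon_j\,\ell_X(\delta_j).
\]
This proves~\eqref{eq:step}.

Take $\kappa=\kappa_N$. Since $\sum_{i>j}\varepsilon_i\le\varepsilon_j/3$ for every $j\ge0$, we obtain $|\kappa-\omega|\le\frac13\varepsilon\ell_X$ and
\[
\kappa(\delta_j)\ge\bigl(\tfrac12-\tfrac13\bigr)\varepsilon_j\,\ell_X(\delta_j)\ge\frac{\varepsilon}{6\cdot4^N}\,\ell_X(\delta_j).\qedhere
\]
\end{proof}

The constant depends neither on the curves nor on $X$, which may be arbitrarily thin.

%==========================================================
\section{Moving sources and proper discontinuity}\label{sec:moving}
%==========================================================

We now push a moving source from Teichm\"uller space to the sphere. One set of test curves controls the limit of the source, and a second set controls the limit of its image.

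\begin{proposition}[Sources on the sphere]\label{prop:sources}
Let $X_k\in\T$ and $g_k\in\Mod(S)$ satisfy $X_k\to x\in\Tb$ and $g_kX_k\to y\in\PML$. After extraction there are $z_k\in\PML$ with
\[
z_k\to x',\qquad g_kz_k\to y',
\]
where $y'$ is comparable to $y$ and $x'$ is as follows.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $x\in\PML$, then $x'$ is comparable to $x$.
\item If $x\in\T$, then $x'$ can be taken in any prescribed nonempty open set $O\subset\PML$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the constants.} In case (a) put $\omega=0$ and $\varepsilon=1$.

In case (b) choose $\omega\in\ML$ with $[\omega]\in O$. The ratio $i(\omega,\cdot)/\ell_x$ is bounded on $\PML$, and the $X_k$ remain at bounded distance from $x$. By (F2) we can rescale $\omega$ so that $\omega\le\ell_{X_k}$ for all $k$. The compact sets
\[
V_\varepsilon=\{\kappa\in\ML:\ |\kappa-\omega|\le\varepsilon\,\ell_x\}
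\]
decrease to $\{\omega\}$ as $\varepsilon\downarrow0$. Choose $\varepsilon\le1$ so that every element of $V_\varepsilon$ is nonzero and has its projective class in $O$.

In both cases put $N=2r_0$ and $c=\varepsilon/(6\cdot4^N)$.

\emph{Step 2: the laminations.} Write $y=[\nu]$ with $\|\nu\|=1$, and let $D'=D(\nu,c)$. In case (a) write $x=[\mu]$ with $\|\mu\|=1$, and let $D=D(\mu,c)$. In case (b) let $D=\varnothing$. The set $D\cup g_k^{-1}D'$ has at most $N$ elements. Proposition~\ref{prop:replace} gives $\kappa_k\in\ML$ with
\begin{equation}\label{eq:kappa}
|\kappa_k-\omega|\le\varepsilon\,\ell_{X_k},\qquad
\kappa_k(\delta)\ge c\,\ell_{X_k}(\delta)\quad\text{for }\delta\in D\cup g_k^{-1}D'.
\end{equation}
In particular $0\ne\kappa_k\le2\ell_{X_k}$. Put $z_k=[\kappa_k]$.

\emph{Step 3: the images.} Applying $g_k$ gives $g_k\kappa_k\le2\ell_{g_kX_k}$, and $(g_k\kappa_k)(\delta)\ge c\,\ell_{g_kX_k}(\delta)$ for $\delta\in D'$. The laminations $g_k\kappa_k/\|\ell_{g_kX_k}\|$ have norm at most $2$, so after extraction they converge to some $\nu'\in\ML$. Since $\ell_{g_kX_k}/\|\ell_{g_kX_k}\|\to\nu$, we have $\nu'\le2\nu$ and $\nu'(\delta)\ge c\,\nu(\delta)$ for $\delta\in D'$. By Lemma~\ref{lem:test}, $\nu'\neq0$ and $g_kz_k\to[\nu']$, a point comparable to $y$.

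\emph{Step 4: the sources.} In case (a), the argument of Step~3 applies to $\kappa_k/\|\ell_{X_k}\|$ and $D$. It shows that a subsequence of $z_k$ converges to a point comparable to $x$. In case (b), the norms $\|\kappa_k\|$ are bounded. By~\eqref{eq:kappa}, a subsequence of $\kappa_k$ converges to an element of $V_\varepsilon$, whose class lies in $O$.
\end{proof}

\begin{theorem}[Proper discontinuity]\label{thm:proper}
If $G$ divides $\Omega$, then $G$ acts properly discontinuously on $\T\cup\Omega$.
\end{theorem}

\begin{proof}
The set $E=\T\cup\Omega$ is open in $\Tb$. Suppose that~\eqref{eq:related} holds in $E$. The actions on $\Omega$ and on $\T$ are properly discontinuous. Hence $x_k\in\T$ for all large $k$, and at least one of $x,y$ lies in $\Omega$. Replacing $(x_k,g_k)$ by $(g_kx_k,g_k^{-1})$ if necessary, we may assume $y\in\Omega$.

Apply Proposition~\ref{prop:sources}, with $O=\Omega$ if $x\in\T$. It gives $z_k\in\PML$ with $z_k\to x'$ and $g_kz_k\to y'$. By Lemma~\ref{lem:saturation} and the choice of $O$, both $x'$ and $y'$ lie in $\Omega$. This contradicts proper discontinuity on $\Omega$.
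\end{proof}

%==========================================================
\section{The thin part and compactness}\label{sec:thin}
%==========================================================

This section has no Kleinian counterpart, and it is where the hypothesis $\xi(S)\ge2$ is needed. For $\varepsilon>0$ put
\[
\T_\varepsilon=\{X\in\T:\ \ell_X(\alpha)<\varepsilon\ \text{for some }\alpha\in\Cu\}.
\]
The following properties of this set are standard.

\begin{lemma}\label{lem:thin}
The set $\T_\varepsilon$ is connected, and its closure in $\Tb$ contains every curve. There is $R=R(\varepsilon)$ such that every point of $\T$ is at distance at most $R$ from a point of $\T_\varepsilon$.
\end{lemma}

\begin{proof}
Fenchel--Nielsen coordinates show that each set $\{X:\ell_X(\alpha)<\varepsilon\}$ is nonempty and connected, and that the sets attached to two disjoint curves meet. Since the curve graph is connected, so is their union $\T_\varepsilon$. The set attached to $\alpha$ is invariant under $\tau_\alpha$, so it accumulates at $[\alpha]$ by (F1). The distance to $\T_\varepsilon$ is a continuous $\Mod(S)$-invariant function, and it is bounded by Mumford's criterion.
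\end{proof}

\begin{theorem}[Compactness]\label{thm:compact}
If $G$ divides $\Omega$, then $G$ acts cocompactly on $\T\cup\Omega$.
\end{theorem}

\begin{proof}
\emph{Step 1: a neighbourhood of the domain.} Put $E=\T\cup\Omega$, and choose a compact $K\subset\Omega$ with $GK=\Omega$. Choose an open neighbourhood $U$ of $K$ in $\Tb$ whose closure $\overline U$ lies in $E$. Set
\[
W=GU,\qquad B=\overline U\setminus W .
\]
The set $W$ is open and contains $\Omega$. Hence $B$ is a compact subset of $\T$.

By Theorem~\ref{thm:proper}, the translates of $\overline U$ form a locally finite family in $E$, so $G\overline U$ is closed in $E$. The frontier of $W\cap\T$ in $\T$ is therefore contained in $G\overline U\setminus W=GB$.

\emph{Step 2: the thin part lies in $W$.} Since $B$ is compact, there is $\varepsilon>0$ with $B\cap\T_\varepsilon=\varnothing$. By invariance $GB\cap\T_\varepsilon=\varnothing$. The open set $\Omega$ contains a curve, so $W$ meets $\T_\varepsilon$ by Lemma~\ref{lem:thin}. The connected set $\T_\varepsilon$ meets $W$ and avoids its frontier. Thus $\T_\varepsilon\subset W$.

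\emph{Step 3: the remaining points.} Let $X\in\T\setminus W$. Join $X$ to a point of $\T_\varepsilon$ by a geodesic of length at most $R$. The geodesic ends in $W$, so it meets the frontier of $W\cap\T$, and hence it meets $GB$. Let $B_R$ be the closed $R$-neighbourhood of $B$ in $\T$, which is compact. We have shown that $X\in GB_R$. Therefore $E=G(\overline U\cup B_R)$.
\end{proof}

Theorems~\ref{thm:proper} and~\ref{thm:compact} prove Theorem~A(a). They also show that one divisible domain cannot be enlarged to another.

\begin{corollary}\label{cor:nested}
Let $H\le G$. If $G$ divides $\Omega$ and $H$ divides $\Omega'\subset\Omega$, then $\Omega'=\Omega$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:compact}, $\T\cup\Omega'=HL$ for a compact set $L$. By Theorem~\ref{thm:proper}, applied to $G$, the set $HL$ is closed in $\T\cup\Omega$. It contains the dense subset $\T$, so it is all of $\T\cup\Omega$.
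\end{proof}

\begin{proof}[Proof of Theorem A(b)]
Let $\Omega'$ be a component of $\Omega$, and let $H$ be its stabiliser in $G$. The quotient $\Omega'/H$ is an open and closed subset of the compact space $\Omega/G$. So $H$ divides $\Omega'$, and Corollary~\ref{cor:nested} gives $\Omega'=\Omega$.

For density it suffices to approximate an arbitrary curve $\alpha$ by points of $\Omega$. By Lemma~\ref{lem:thin} there are $X_k\in\T_{1/k}$ with $X_k\to[\alpha]$. By Theorem~\ref{thm:compact} there are $g_k\in G$ such that, after extraction, $g_kX_k\to y\in\T\cup\Omega$. Since $g_kX_k\in\T_{1/k}$, the point $y$ lies in $\Omega$.

Proposition~\ref{prop:sources}(a) now gives $z_k\to x'$ and $g_kz_k\to y'$, with $x'$ comparable to $[\alpha]$ and $y'$ comparable to $y$. By (F4) we have $x'=[\alpha]$, and by Lemma~\ref{lem:saturation} we have $y'\in\Omega$. Hence $g_kz_k\in\Omega$, and so $z_k\in\Omega$, for all large $k$.
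\end{proof}

%==========================================================
\section{Undistortion and convex cocompactness}\label{sec:consequences}
%==========================================================

A compact fundamental set for $\T\cup\Omega$ has infinite Teichm\"uller diameter. By saturation, it is nevertheless close to only finitely many of its translates, and this is enough for the \v Svarc--Milnor argument. Kapovich and Leeb~\cite{KapLeeb} obtain coarse retractions from compactified quotients of symmetric spaces in the same way.

\begin{proof}[Proof of Theorem A(c)]
Fix $X_0\in\T$. Choose a compact $L\subset\T\cup\Omega$ containing $X_0$, with $GL=\T\cup\Omega$. By Lemma~\ref{lem:saturation}, the compact set $L^{e^4}$ also lies in $\T\cup\Omega$. By Theorem~\ref{thm:proper}, the symmetric set
\[
A=\{g\in G:\ gL\cap L^{e^4}\ne\varnothing\}
\]
is finite.

Let $X,Y\in\T$ with $X\in gL$ and $Y\in hL$. If $d(X,Y)\le1$, then $g^{-1}Y$ lies in $g^{-1}hL\cap L^{e^4}$, so $g^{-1}h\in A$. In general, cut the geodesic from $X$ to $Y$ into $\lfloor d(X,Y)\rfloor+1$ pieces of length at most $1$, and choose a translate of $L$ containing each cut point. This writes $g^{-1}h$ as a product of $\lfloor d(X,Y)\rfloor+1$ elements of $A$. Taking $X=X_0$, $g=1$ and $Y=hX_0$ shows that $A$ generates $G$. In the corresponding word metric,
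\begin{equation}\label{eq:retract}
|g^{-1}h|_A\le d(X,Y)+1\qquad(X\in gL\cap\T,\ \ Y\in hL\cap\T).
\end{equation}

For each $X\in\T$ choose $\rho(X)\in G$ with $X\in\rho(X)L$. By~\eqref{eq:retract}, the map $\rho$ is coarsely Lipschitz and $|g^{-1}\rho(gX_0)|_A\le1$. The orbit map $g\mapsto gX_0$ is Lipschitz, so it is a quasi-isometric embedding with coarse left inverse $\rho$. The orbit map of $\Mod(S)$ is Lipschitz as well, so $G$ is undistorted in $\Mod(S)$.

Finally, suppose that $G$ contains a nontrivial multitwist $\tau$. Pinching its twisting curves gives $\inf_Xd(X,\tau X)=0$, and hence $d(X_0,\tau^nX_0)=o(n)$. By~\eqref{eq:retract}, the word length of $\tau^n$ is $o(n)$ in $G$, and therefore in $\Mod(S)$. This contradicts the theorem of Farb, Lubotzky and Minsky~\cite{FLM} that the powers of every infinite-order element of $\Mod(S)$ have linearly growing word length.
\end{proof}

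For the last two theorems we use the following published results.

\begin{description}[leftmargin=2em]
\item[(C1)] A finitely generated $G<\Mod(S)$ is convex cocompact if and only if it acts cocompactly on $\T\cup\Delta_G$~\cite[Theorem~1.2]{KL}. This holds if and only if its orbit maps to the curve graph are quasi-isometric embeddings (\cite[Theorem~1.3]{KL}, and independently~\cite{Ham}).

\item[(C2)] If $\Delta_G$ is nonempty and $\Delta_G/G$ is compact, then $\Delta_G=\PML\setminus\Lambda_G$ and $G$ is virtually purely pseudo-Anosov~\cite{KL}. For such a group, $\Lambda_G$ is the closure of the set of fixed points of its pseudo-Anosov elements~\cite{MP}.

\item[(C3)] A finitely generated, undistorted, purely pseudo-Anosov subgroup of $\Mod(S)$ is convex cocompact~\cite{BBKL}.
\end{description}

\begin{proof}[Proof of Theorem B]
Suppose that $\Delta_G$ is nonempty with compact quotient. The action on $\Delta_G$ is properly discontinuous~\cite{MP}, so $G$ divides $\Delta_G$. By Theorem~A, $G$ is finitely generated and acts cocompactly on $\T\cup\Delta_G$. By (C1) it is convex cocompact.

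The other direction is contained in (C1). Indeed, $\T/G$ is not compact, so compactness of $(\T\cup\Delta_G)/G$ forces $\Delta_G\ne\varnothing$. Its closed subset $\Delta_G/G$ is then compact.
\end{proof}

\begin{proof}[Proof of Theorem C]
A partial pseudo-Anosov has infinite order and bounded orbits in the curve graph. By (C1), the two alternatives exclude each other.

Suppose that $G$ contains no partial pseudo-Anosov. By the Nielsen--Thurston classification, a reducible element of infinite order in $G$ would have a power that is a nontrivial multitwist. Theorem~A(c) rules this out. Since $\Mod(S)$ is virtually torsion-free, $G$ has a purely pseudo-Anosov subgroup $G_0$ of finite index. By Theorem~A(c), $G_0$ is finitely generated and undistorted, so it is convex cocompact by (C3). The curve graph criterion in (C1) shows that $G$ is convex cocompact too.

By Theorem~B, $G$ divides $\Delta_G$. The fixed points of pseudo-Anosov elements of $G$ have infinite stabilisers, so they lie in the closed set $\PML\setminus\Omega$. Hence $\Omega\subset\Delta_G$ by (C2), and Corollary~\ref{cor:nested} gives $\Omega=\Delta_G$. The last sentence of the theorem follows from the dichotomy and Theorem~B.
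\end{proof}

\begin{remark}[The complexity bound is necessary]
For the once-punctured torus, $\Tb$ is the closed hyperbolic disc and $\Mod(S)=\mathrm{SL}(2,\mathbb Z)$. The subgroup generated by $\left(\begin{smallmatrix}1&3\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$ uniformises a surface with one funnel and two cusps. It divides the complement of its limit set in the circle, yet it contains Dehn twists. Theorems~A, B and~C all fail for this group. Here the thin part is a union of disjoint horoballs, so Lemma~\ref{lem:thin} does not hold.
\end{remark}

\begin{remark}[Groups that divide no domain]
By Theorem~A, a subgroup that is infinitely generated, or is distorted, or contains a nontrivial multitwist has no cocompact domain of discontinuity in $\PML$, however the domain is chosen. This applies to the handlebody groups and to Veech groups with a parabolic element. A torsion-free group that does divide a domain $\Omega$ is the fundamental group of the compact aspherical manifold $(\T\cup\Omega)/G$, whose boundary $\Omega/G$ is connected.
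\end{remark}

\end{document}
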